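\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large On the sealing threshold in elastic contact with a
self-affine random surface}

\bigskip

{\large Abstract}
\end{center}

Frictionless contact of an elastic half-space with a Gaussian
self-affine surface is studied. The relative contact area at which
the last leakage channel closes is proved not to be a universal
constant. It tends to zero as the Hurst exponent tends to one and
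the bandwidth tends to infinity, uniformly in the size of the
system.

\section*{Introduction}

The contact of an elastic body with a rough rigid surface leads to a
boundary value problem in which two boundary conditions alternate on
a wide range of scales. On the contact set the displacement is
prescribed by the shape of the surface. On the rest of the boundary
the pressure vanishes, and the partition itself is unknown. The
standard model of roughness is a Gaussian field whose power spectrum
is proportional to $|k|^{-2-2H}$ between two cut-offs, $H$ being the
Hurst exponent. As the load increases, the contact set grows, and at
some load it interrupts every channel through which a fluid could
cross the interface. The relative contact area at this moment is
called the sealing, or percolation, threshold.

One line of work on this model concerns the dependence of the
contact area on the load (see, for instance, \cite{BGT}, \cite{Pe}).
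A second line, to which the present paper belongs, concerns the
connectivity of the contact set. The threshold enters the theory of
the leak rate of seals \cite{PY} as a given constant. If the elastic
deformation is neglected, the contact set is an excursion set of a
Gaussian field and the threshold equals $1/2$ whatever the spectrum;
for a wide class of planar fields this is a theorem \cite{MRV}.
Elasticity destroys the symmetry behind this value. The simulations
in \cite{DLPM} gave a threshold close to $0.42$, nearly the same
value was found in \cite{WM}, and this number is commonly used
without regard to the spectrum. The question arises whether the
threshold is indeed a universal constant for Gaussian self-affine
surfaces. We know of no rigorous result on the threshold in the
elastic model.

We answer this question in the negative for the standard model with
a pure power spectrum and sharp cut-offs. For every sufficiently
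large bandwidth the expected threshold is at most
$C(1-H)^{1/6}|\ln(1-H)|^{3/2}$, and for $H=1$ it tends to zero as
the bandwidth grows.

The mechanism is as follows. Roughly, a point is in contact if the
full-contact pressure, averaged around it on any scale, is positive.
At a fixed point these averages form a random walk, as in Persson's
theory \cite{Pe}, so under a small load a typical point is not in
contact. A curve, however, can be chosen depending on the surface,
and we construct closed curves along which the walk never goes far
down. For $H=1$ the fluctuation of the full-contact pressure is a
truncated Gaussian free field. Crossings on which the discrete free
field itself stays small were found in \cite{DL}, \cite{GNQ}; here
the averages on all scales must be controlled at once, and for $H<1$
there is no Markov property. We use the concentration of crossing
levels, following \cite{Ch} and \cite{MRV}, the crossing theorem of
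\cite{KT}, a multiscale induction with the tree counting familiar
from \cite{Sz}, and a barrier for the contact problem.

\section{The problem and the main theorem}

Let $1/2\le H\le1$ and $1/2\le Q_0<Q$. On the torus $\R^2/\Z^2$
consider the surface
\begin{equation}\label{1.1}
h(x)=\sum_{k\in\Z^2,\ Q_0<|k|\le Q}|k|^{-1-H}\xi_k\,e^{2\pi ik\cdot x},
\end{equation}
where $\xi_k$ are standard complex Gaussian variables, independent
apart from the relation $\xi_{-k}=\overline{\xi_k}$. Functions on a
torus are always identified with periodic functions on the plane. We
put
\[
\Lambda=(-\Delta)^{1/2},\qquad \psi=\Lambda h,\qquad
\sigma^2=\EE|\nabla h(x)|^2=\EE\,\psi(x)^2 .
\]
In units in which the contact modulus equals $2$, the gap $g$ and
the pressure $p$ under the mean load $P>0$ satisfy
\begin{equation}\label{1.2}
g\ge0,\qquad p:=P+\psi+\Lambda g\ge0,\qquad pg=0 .
\end{equation}
The function $g$ is the unique minimizer of
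$\frac12(\Lambda g,g)+\int(P+\psi)g\,dx$ among nonnegative periodic
functions of class $H^{1/2}$. This is a thin obstacle problem with
smooth data. Its solution is continuous \cite{Ca}, and it is smooth
on $\{g>0\}$, where its harmonic extension satisfies a Neumann
condition.

Let $A(P)$ be the area of the contact set $\{g=0\}$ in the torus. We
call the contact \emph{sealed} if the set $\{g>0\}\subset\R^2$ has
no unbounded component. This is so for $P\ge\max|\psi|$, since then
$g=0$. The sealing threshold is
\[
A_c=\inf\{A(P):\ \text{the contact under the load $P$ is sealed}\}.
\]
Finally, we introduce the bandwidth and the effective number of
octaves,
\[
\zeta=Q/Q_0,\qquad N=\min\{(1-H)^{-1},\ \log_2\zeta\},
\]
where $N=\log_2\zeta$ for $H=1$.

\begin{theorem}\label{th1.1}
There exist absolute constants $C_0$, $C_1$, $\zeta_0$ with the
following property. Let $1/2\le H\le1$, $\zeta\ge\zeta_0$ and
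\[
P_*=C_0\,\sigma N^{-1/6}(\ln N)^{3/2}.
\]
Then, with probability at least $1-\exp(-(\ln Q)^{2/3})$, for every
$P\ge P_*$ all components of $\{g>0\}$ have diameter at most
$1/\ln Q$. Moreover,
\begin{equation}\label{1.3}
\EE A_c\le C_1N^{-1/6}(\ln N)^{3/2}.
\end{equation}
\end{theorem}

\begin{remark}
If $H<1$ and $\zeta\ge\max\{\zeta_0,2^{1/(1-H)}\}$, then (\ref{1.3})
reads
\[
\EE A_c\le C_1(1-H)^{1/6}|\ln(1-H)|^{3/2}.
\]
The right-hand side contains neither $Q_0$ nor $Q$. Thus the bound
survives both the large-system limit $Q_0\to\infty$ with $\zeta$
fixed and the fractal limit $\zeta\to\infty$. In neither limit can
the threshold be a positive constant independent of the spectrum.
For $H=1$ we get $\EE A_c\to0$ as $\zeta\to\infty$.
\end{remark}

\begin{remark}
We prove no lower bound for $A_c$ and do not claim that the exponent
$1/6$ is optimal. The estimate (\ref{1.3}) is informative only for
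large $N$, so it does not conflict with computations at moderate
values of $N$.
\end{remark}

In the second section we approximate $\psi$ by a sum of independent
positively correlated fields and prove crossing estimates for them.
In the third section we construct closed curves along which all
truncations of $\psi$ are bounded below. The fourth section shows
that these curves lie in the contact set, estimates the contact
area, and ends with the proof of the theorem. A concentration
estimate used in the second section is proved in the Appendix.

Below, $C$ and $c$ are positive absolute constants. Until the last
paragraph of the fourth section we assume $N\ge N_0$, where $N_0$ is
a sufficiently large absolute constant on which $C$ and $c$ do not
depend. We write $|x|$ for the Euclidean norm, $\|x\|$ for the
maximum norm, and $B(x,R)=\{y:\|y-x\|\le R\}$. In the second and
third sections distances are taken in the maximum norm.

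\section{Construction of the auxiliary fields}

Let $\nu$ be the integer with $1/2<2^{-\nu}Q\le1$, and $L=2^\nu$.
Dilating the torus by $L$ and multiplying $h$, $g$, $P$ by suitable
constants preserves (\ref{1.2}), the relative contact area and the
ratio $P/\sigma$. We therefore work on the torus $\R^2/L\Z^2$, with
frequencies $q\in L^{-1}\Z^2$. Let $\mu$ be the integer with
$1/2\le2^\mu Q_0/L<1$, and set
\[
q_0=Q/L,\qquad q_n=2^{-n}\quad(0<n<\mu),\qquad q_\mu=Q_0/L .
\]
Then $2^{-n-1}\le q_n\le2^{-n}$ and $|\mu-\log_2\zeta|\le1$. With
$w_n=2^{-n/N}$, the definition of $N$ gives
\begin{equation}\label{2.1}
N-1\le\mu\le\nu,\qquad 2^{-(1-H)n}\le4w_n\quad(0\le n\le\mu).
\end{equation}

We use a standard white noise decomposition. Fix a nonzero radial
function $\varphi\ge0$ of class $C^\infty$ supported in
$|x|\le1/2$. Let $W$ be a real white noise on
$(\R^2/L\Z^2)\times(0,\infty)$ with intensity $dy\,dt/t$, and
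$W_q(dt)=L^{-1}\int e^{-2\pi iq\cdot y}W(dy,dt)$. For a symbol
$s(q,t)$ we write
\[
[s](x)=\frac1L\sum_qe^{2\pi iq\cdot x}\int_0^\infty
s(q,t)\,t^H\widehat\varphi(tq)\,W_q(dt).
\]
For $q\ne0$ we have
$\int_0^\infty t^{2H}\widehat\varphi(tq)^2\,dt/t=c_H|q|^{-2H}$ with
$c\le c_H\le C$. Hence we may normalize the problem so that
$\psi=[\one_{q_\mu<|q|\le q_0}]$. For $0\le n\le\mu$ put
\[
\psi_n=[\one_{q_\mu<|q|\le q_n}],\qquad
F_n=[\one_{2^n<t\le2^\mu}],\qquad
e_n=[\one_{|q|\le q_n}-\one_{t>2^n}].
\]
Thus $\psi_0=\psi$, $\psi_\mu=F_\mu=0$, and
\begin{equation}\label{2.2}
\psi_n=F_n+e_n-e_\mu .
\end{equation}
We also put $F=F_0$, $F_n=0$ for $n>\mu$, $f_n=F-F_n$ for all
$n\ge0$, and $d_n=\Lambda^{-1}(\psi_n-\psi_{n+1})$ for $n<\mu$.
Counting lattice points, we see that $\psi_n(x)-\psi_{n+1}(x)$ has
variance at most $C4^{-(1-H)n}$, and at least $c\,4^{-(1-H)n}$ if
$1\le n\le\mu-2$. These variables are independent, so
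\begin{equation}\label{2.3}
\sigma^2\ge cN .
\end{equation}

The quantities to be controlled on the scale $2^n$ form the vector
\[
Y_n=\bigl(e_n,\ F_n-F_{n+1},\ 2^n\nabla(F_n-F_{n+1}),\
2^{-n}d_n,\ \nabla d_n\bigr),\qquad 0\le n<\mu .
\]
We let $Y_\mu=(e_\mu,0,\dots,0)$ and $Y_n=0$ for $n>\mu$. A
\emph{square of rank $n$}, $0\le n\le\nu$, is a subset
$2^n(k+[0,1]^2)$, $k\in\Z^2$, of the torus. The sharp cut-offs make
the correlations of $Y_n$ decay slowly. Nevertheless, its large
values obey a product bound.

\begin{lemma}\label{lm2.1}
There are random variables $Z_S\ge0$, indexed by the squares, such
that $\sup_S|Y_n|\le Cw_nZ_S^{1/2}$ for every square $S$ of rank
$n$, and
\begin{equation}\label{2.4}
\PP\bigl(Z_{S_1}\ge t_1,\dots,Z_{S_k}\ge t_k\bigr)\le
2^{-(t_1+\dots+t_k)}
\end{equation}
for any distinct squares $S_1,\dots,S_k$ of arbitrary ranks and any
$t_i\ge1$.
\end{lemma}

\begin{proof}
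Each component of $Y_n$ has the form
$L^{-1}\sum_qe^{2\pi iq\cdot x}\int y_n(q,t)W_q(dt)$, where
\begin{equation}\label{2.5}
|y_n(q,t)|\le C2^{nH}\omega(2^{-n}t)(1+2^n|q|)^{-4},\qquad
\omega(\tau)=\min\{\tau,\tau^{-1}\}^{1/2}.
\end{equation}
Indeed, the symbol of $e_n$ vanishes unless either $2^n|q|\le1$ and
$t\le2^n$, or $2^n|q|>1/2$ and $t>2^n$. The symbol of $F_n-F_{n+1}$
vanishes unless $2^n<t\le2^{n+1}$, and that of $d_n$ unless
$1/4<2^n|q|\le1$. In all cases (\ref{2.5}) follows from
$1/2\le H\le1$ and the rapid decay of $\widehat\varphi$.

For a square of rank $n$ let
\[
\widetilde Z_S=4^{-nH}\sum_{|\alpha|\le2}4^{n|\alpha|}
\int_S|\partial^\alpha Y_n|^2dx .
\]
The Sobolev embedding and (\ref{2.1}) give
$\sup_S|Y_n|^2\le Cw_n^2\widetilde Z_S$. By (\ref{2.5}) and
$2^n\le L$,
\[
\EE\widetilde Z_S\le C4^nL^{-2}\sum_q(1+2^n|q|)^{-4}\le C .
\]
Now replace $W$ by $u(y,t)\,dy\,dt/t$ with $u\in L_2(dy\,dt/t)$, so
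that $W_q$ becomes $u_q(t)\,dt/t$. The Parseval identity,
(\ref{2.5}) and the Cauchy--Schwarz inequality bound the sum of
$\widetilde Z_S$ over all squares by
\[
C\sum_{n,q}\Bigl(\int\omega(2^{-n}t)|u_q|\frac{dt}t\Bigr)^2
\le C\sum_{n,q}\int\omega(2^{-n}t)|u_q|^2\frac{dt}t
\le C\|u\|_{L_2}^2 .
\]
Consequently $\Sigma=\widetilde Z_{S_1}+\dots+\widetilde Z_{S_k}$ is
a nonnegative quadratic form in $W$ whose eigenvalues $\kappa_i$
satisfy $\kappa_i\le C'$ and $\sum\kappa_i\le C'k$, with an absolute
constant $C'$. Hence
\[
\EE\,e^{\Sigma/(4C')}=\prod_i\Bigl(1-\frac{\kappa_i}{2C'}\Bigr)^{-1/2}
\le e^{k/2},
\]
and the Markov inequality gives (\ref{2.4}) for
$Z_S=\widetilde Z_S/(8C')$.
\end{proof}

Next we turn to the level sets of $f_n$. Two known results are
needed. By Pitt's theorem \cite{Pi}, a Gaussian vector with
nonnegative covariances is positively associated, that is, its
increasing events are nonnegatively correlated. By
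\cite[Theorem~1]{KT}, there is an increasing homeomorphism $\Psi$ of
$[0,1]$ with the following property. For every positively associated
bond percolation on $\Z^2$ that is invariant under the symmetries of
the lattice, and for every $l\ge1$, if the rectangle
$[-3l,3l]\times[-l,l]$ is crossed the short way with probability
$u$, then it is crossed the long way with probability at least
$\Psi(u)$.

An \emph{$R$-circuit around $y$} is a simple closed polygon
contained in $\{x:R\le\|x-y\|\le3R\}$ and surrounding $y$. We set
\[
a_n=C_2\Bigl(\frac{N\ln N}{N+n}\Bigr)^{1/2},
\]
and denote by $\mathcal O(n,R,y)$ the event that there are
$R$-circuits $\Gamma^+\subset\{f_n>-a_n\}$ and
$\Gamma^-\subset\{f_n<a_n\}$ around $y$.

\begin{lemma}\label{lm2.2}
The absolute constant $C_2$ can be chosen so that, for all integers
$n,j\ge0$ with $R=4^j2^n\le L/8$ and all $y$, the event
$\mathcal O(n,R,y)$ has probability at least $1-8\exp(-2^j)$. This
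event depends only on the noise in $B(y,4R)\times(0,\infty)$.
\end{lemma}

\begin{proof}
Since $f_0=0$, we may assume $n\ge1$. We have
\begin{equation}\label{2.6}
f_n(x)=\iint_{1<t\le2^{\min\{n,\mu\}}}
t^{H-2}\varphi\Bigl(\frac{x-z}t\Bigr)W(dz,dt),
\end{equation}
which proves the last assertion. It also shows that on $B(y,3R)$ the
field $f_n$ has the law of the field $f$ defined by (\ref{2.6}) with
a white noise over the whole plane. The covariance $K$ of $f$ is
radial, and by (\ref{2.1})
\begin{equation}\label{2.7}
0\le K(x)\le C\sum_{i=0}^{n-1}w_i^2\,\one_{\|x\|\le2^{i+1}} .
\end{equation}

Put $D=2^{n+1}$, and let $\widetilde f$ be the field (\ref{2.6}) on
the torus of side $8D$. On each square of side $7D$ it has the same
law as $f$. Define
\begin{equation}\label{2.8}
T=\sup_\gamma\min_\gamma\widetilde f,
\end{equation}
where $\gamma$ ranges over the curves in the plane whose endpoints
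are at distance at least $2D$. It is shown in the Appendix that
\begin{equation}\label{2.9}
\PP(T\le-a)\le\frac C{a^2}\,\frac{N\ln N}{N+n},\qquad a>0 .
\end{equation}
If $T>-a_n$, a curve in $\{\widetilde f>-a_n\}$ joins $B(z,D/2)$ to
the boundary of $B(z,3D/2)$ for some $z\in D\Z^2$. It then crosses
one of $256$ fixed rectangles of size $3D\times D$ in the torus the
short way. These crossings are increasing events of equal
probability. By positive association and (\ref{2.9}), each has
probability at least $1-(C/C_2^2)^{1/256}$.

Declare an edge of the lattice $2^{-l}\Z^2$ open if $f>-a_n$ on it.
This bond percolation is invariant and positively associated. A
crossing of a rectangle of size $3D\times D$ centred at the origin
inside the open set $\{f>-a_n\}$ yields an open lattice crossing for
all large $l$. So the theorem of \cite{KT} applies. Let $u(s)$ be
the probability that $\{f>-a_n\}$ does not cross a rectangle of size
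$3s\times s$ the long way. We conclude that $u(D)\le1/(121e)$ if
$C_2$ is large enough.

For $s\ge D$, a rectangle of size $12s\times4s$ contains two strips
of size $12s\times s$ at distance $2s$, and the restrictions of $f$
to them are independent. A strip is crossed the long way if six
overlapping rectangles of size $3s\times s$ are crossed the long way
and their five overlaps, which are squares, are crossed
transversally. Therefore $u(4s)\le(11u(s))^2$, whence
$u(4^jD)\le\exp(-2^j)$. Since $4^jD=2R$, long crossings of four
rectangles of size $6R\times2R$ produce $\Gamma^+$. The circuit
$\Gamma^-$ is obtained in the same way from $-f$.
\end{proof}

\section{Construction of the closed curves}

A long curve on which $F$ is bounded below must meet the circuits
$\Gamma^-$ around its points, and this bounds all the fields $F_n$
below near the curve. The argument fails at the rare places where a
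circuit is missing or $Z_S$ is large. We lead the curve around these
places along circuits $\Gamma^+$. Each detour lowers the minimum of
$F$, so we group the scales into long blocks and make one round of
detours per block.

Put $\theta=N^{-1/3}$, $\nu_0=\nu$, and define successively
\[
\beta_m=\lceil\theta(N+\nu_m)\rceil,\qquad
\nu_{m+1}=\nu_m-\beta_m,\qquad
\lambda_m=2\lceil2\log_2(N+\nu_m)\rceil
\]
for $0\le m\le M$, where $M$ is the first index with $\nu_{M+1}<0$.
Let $L_m=2^{\nu_m}$. For $N\ge N_0$ we have
\begin{equation}\label{3.1}
\begin{gathered}
N^{2/3}\le\beta_m\le\frac{N+\nu_m}{10},\qquad
\lambda_m\le\frac{\beta_m}{100},\qquad
1\le\frac{2^{\lambda_m}}{(N+\nu_m)^4}\le4,\\
\beta_{m+1}\ge0.9\beta_m,\qquad\lambda_{m+1}\le\lambda_m\qquad(m<M).
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{3.2}
N+\nu_m\le2(N+n)\qquad\text{for }n\ge\nu_m-2\beta_m .
\end{equation}

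A \emph{site of level $m$} is a point $z\in L_m\Z^2$ of the torus,
and $U(z)=B(z,10L_m)$. There is one site of level $0$, and for it
$U(z)$ is the whole torus. For $m<M$ let
\[
J_m=\Bigl\lfloor\frac{\beta_m}{6\lambda_m}\Bigr\rfloor,\qquad
I_m=\{\nu_{m+1}+3\lambda_mj:\ 0\le j<J_m\}.
\]
A number $n\in I_m$ is \emph{admissible} for a site $y$ of level
$m+1$ if $Z_S<1000\lambda_m$ for all squares $S$ that have rank in
$[n,n+3\lambda_m)$ and meet $B(y,4\cdot2^{n+\lambda_m})$.

A site $z$ of level $m$ is \emph{defective} if at least one of the
following holds.
\begin{enumerate}
\item[(a)] The event $\mathcal O(n,R,y)$ fails for some $n\ge0$ with
$R=2^{n+\lambda_m}\in(L_{m+1}/8,L_m/8]$ and some
$y\in R\Z^2\cap U(z)$.
\item[(b)] Some square $S$ of rank $n\le\nu_m$ meets $U(z)$ and has
$Z_S\ge100(\beta_m+\nu_m-n)$.
\item[(c)] $m<M$, and some site of level $m+1$ in $U(z)$ has no
admissible number.
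\end{enumerate}
A site of level $M$ is \emph{bad} if it is defective. A site $z$ of
level $m<M$ is \emph{bad} if it is defective or $U(z)$ contains two
bad sites of level $m+1$ whose distance in the torus exceeds
$30L_{m+1}$. All other sites are \emph{good}.

\begin{lemma}\label{lm3.1}
The site of level $0$ is bad with probability at most
$2^{-30\beta_0}$.
\end{lemma}

\begin{proof}
Call sites $z_1,\dots,z_k$ of levels $m_1,\dots,m_k$
\emph{separated} if the sets $B(z_i,11L_{m_i})$ are disjoint. We
first show that for such sites
\begin{equation}\label{3.3}
\PP(\text{all $z_i$ are defective})\le\prod_i2^{-40\beta_{m_i}} .
\end{equation}

For a site $z$ of level $m$, condition (a) involves at most
$C4^{\beta_m}$ events. By Lemma~\ref{lm2.2} with $j=\lambda_m/2$,
its probability is at most
\[
C4^{\beta_m}\exp\bigl(-(N+\nu_m)^2\bigr)\le2^{-99\beta_m}.
\]
It depends only on the noise over $B(z,11L_m)$, so for separated
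sites these events are independent.

The event that (b) or (c) holds is a union of events of the form
appearing in (\ref{2.4}), with all squares inside $B(z,11L_m)$. For
(b), the sum of the corresponding right-hand sides of (\ref{2.4}) is
at most
\[
\sum_{n\le\nu_m}C4^{\nu_m-n}2^{-100(\beta_m+\nu_m-n)}
\le C2^{-100\beta_m}.
\]
For (c), one chooses the site and then, for each $n\in I_m$, one of
at most $2^{3\lambda_m}$ squares. The chosen squares have different
ranks. As $J_m\lambda_m\ge\beta_m/7$, the sum is at most
$C4^{\beta_m}2^{-997\lambda_mJ_m}\le2^{-100\beta_m}$. Squares
belonging to separated sites are distinct. By (\ref{2.4}),
therefore, the probability that each of several separated sites
satisfies (b) or (c) is at most $\prod2^{-99\beta_{m_i}}$.

Split the $k$ sites into a group required to satisfy (a) and a group
required to satisfy (b) or (c). The probability that both
requirements hold is at most the geometric mean of the two bounds,
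namely $\prod_i2^{-99\beta_{m_i}/2}$. Summing over the $2^k$
splittings gives (\ref{3.3}).

A bad site is the root of a finite binary tree whose leaves are
defective. In this tree the two children of a vertex $z$ of level
$m$ are sites of level $m+1$ in $U(z)$ at distance greater than
$30L_{m+1}$. Their $11L_{m+1}$-neighbourhoods are disjoint and lie
in $B(z,11L_m)$, so the leaves are separated. Let $\pi_m$ be the sum
of the right-hand sides of (\ref{3.3}) for the leaves, taken over
all such trees with a given root of level $m$. Then
\[
\pi_M=2^{-40\beta_M},\qquad
\pi_m\le2^{-40\beta_m}+\bigl(C4^{\beta_m}\pi_{m+1}\bigr)^2 .
\]
Since $\beta_{m+1}\ge0.9\beta_m$, downward induction gives
$\pi_m\le2^{-30\beta_m}$.
\end{proof}

For the rest of this section we assume that the site of level $0$ is
good, and lift the sites periodically to the plane. A point $x$ is
\emph{$m$-regular} if for every $k\le m$ there is a good site of
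level $k$ within distance $L_k$ of $x$. Every point is $0$-regular.
Put $b_n=w_n(\theta(N+n))^{1/2}$. Then
$b_n\le CN^{1/3}2^{-n/(2N)}$, and hence
\begin{equation}\label{3.4}
\sum_{n\ge0}b_n\le CN^{4/3},\qquad
\ln(N+n)\,\max_{j\ge n}b_j\le CN^{1/3}\ln N .
\end{equation}

\begin{lemma}\label{lm3.2}
Let $x$ be $m$-regular, $n\ge0$ and $n>\nu_{m+1}$. Then for all
$y\in\R^2$
\[
|Y_n(y)|\le Cb_n\Bigl(1+\frac{\|y-x\|}{2^n(N+n)^5}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $n\le\nu$. Let $i$ be the least integer in $[n,\nu]$
with $\|y-x\|\le2^i$, and $i=\nu$ if there is none. Choose $k\le m$
with $\nu_{k+1}<i\le\nu_k$. Then, as a point of the torus, $y$ lies
in $U(z)$ for a good site $z$ of level $k$. Since (b) fails for $z$,
a square $S\ni y$ of rank $n$ satisfies
\[
Z_S\le100(2\beta_k+i-n)\le C\bigl(\theta(N+n)+i-n\bigr),
\]
where we used (\ref{3.2}) to get $\beta_k\le3\theta(N+i)$. Writing
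$s=\|y-x\|2^{-n}(N+n)^{-5}$, we have
\[
i-n\le1+5\log_2(N+n)+\log_2(1+s)\le C\theta(N+n)(1+s).
\]
It remains to apply the first assertion of Lemma~\ref{lm2.1}.
\end{proof}

Taking $m=0$ and $y=x$ in this lemma, summing the bounds for
$F_j-F_{j+1}$ over $n\le j\le\nu$, and using (\ref{3.2}),
(\ref{3.4}), we obtain for the largest scales
\begin{equation}\label{3.5}
\sup|F_n|\le C\lambda_0\max_{j\ge n}b_j\le CN^{1/3}\ln N,\qquad
n\ge\nu-2\lambda_0-3 .
\end{equation}
Let $R_*=2^{-\lambda_0}L$.

\begin{lemma}\label{lm3.3}
For every $x_0\in\R^2$ there is a closed polygonal curve $\gamma$ in
the set $\{x:R_*/4\le\|x-x_0\|\le4R_*\}$ with nonzero winding number
around $x_0$, such that all points of $\gamma$ are $M$-regular and
\begin{equation}\label{3.6}
\min_\gamma F\ge-CN^{1/3}(\ln N)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $y_0\in R_*\Z^2$ with $\|y_0-x_0\|\le R_*/2$. Since (a) fails
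at level $0$, the event $\mathcal O(\nu-2\lambda_0,R_*,y_0)$ holds.
Let $\gamma_0$ be its circuit $\Gamma^+$. By (\ref{3.5}),
$F\ge-CN^{1/3}\ln N$ on $\gamma_0$. We construct parametrized closed
polygonal curves $\gamma_1,\dots,\gamma_M$ so that:
\begin{enumerate}
\item[(i)] every bad site of level $m$ is at distance at least
$2L_m$ from $\gamma_m$;
\item[(ii)] the uniform distance between $\gamma_{m+1}$ and
$\gamma_m$ is at most $\delta_m=6\cdot2^{-\beta_m/2}L_m$;
\item[(iii)] $\min_{\gamma_{m+1}}F\ge\min_{\gamma_m}F-\eta_m$, where
$\eta_m=C(\ln N)^{3/2}\bigl(N/(N+\nu_m)\bigr)^{1/2}$.
\end{enumerate}
Property (i) holds for $m=0$, as there are no bad sites of that
level.

We note two consequences that are valid at every stage. First,
$\sum\delta_m\le8\cdot2^{-\beta_0/2}L\le R_*/4$. So each $\gamma_m$
lies in the set named in the lemma and has the same winding number
around $x_0$ as $\gamma_0$. Its diameter is therefore at least
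$R_*/2$, which implies:
\begin{equation}\label{3.7}
\parbox{0.8\textwidth}{if $R\le R_*/16$ and $\gamma_m$ meets the
interior of $B(y,R)$, then $\gamma_m$ meets every $R$-circuit around
$y$.}
\end{equation}
Second, a point within distance $L_m$ of $\gamma_m$ is within
distance $L_k$ of $\gamma_k$ for each $k\le m$, by (ii). By (i), the
nearest site of level $k$ is good. Thus every such point is
$m$-regular.

Suppose that $\gamma_m$ has been constructed and $m<M$. Let
$\mathcal Y$ be the set of bad sites of level $m+1$ within distance
$L_m/4$ of $\gamma_m$. If two of them are at distance at most
$L_m/2$, they lie in $U(z)$ for one good site $z$ of level $m$, and
so their distance is at most $30L_{m+1}$. Choose a maximal subset
$\mathcal Y'\subset\mathcal Y$ with mutual distances greater than
$L_m/2$. Every point of $\mathcal Y$ is then within $30L_{m+1}$ of a
point of $\mathcal Y'$.

Fix $y\in\mathcal Y'$. A good site of level $m$ lies within $L_m$ of
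$y$, and (a), (c) fail for it. Take an admissible number $n\in I_m$
for $y$, put $R=2^{n+\lambda_m}$, and choose $y'\in R\Z^2$ with
$\|y'-y\|\le R/2$. By the definition of $I_m$,
\[
2^{\lambda_m}L_{m+1}\le R\le2^{-\beta_m/2}L_m\le R_*/16 .
\]
Hence $\mathcal O(n,R,y')$ holds, and its circuits $\Gamma^\pm$ lie
in $B(y,4R)$. If $\gamma_m$ does not meet the interior of $B(y',R)$,
we change nothing near $y$. Otherwise we replace each arc of
$\gamma_m$ lying inside $\Gamma^+$ by an arc of $\Gamma^+$ with the
same endpoints.

The sets $B(y,4R)$ for different $y\in\mathcal Y'$ are disjoint, so
these changes can be made simultaneously. They define
$\gamma_{m+1}$. No point moves by more than $6R\le\delta_m$, which
is (ii). The new curve avoids the interior of each $B(y',R)$, and
this interior contains $B(y,32L_{m+1})$. The bad sites of level
$m+1$ outside $\mathcal Y$ are at distance at least
$L_m/4-\delta_m\ge2L_{m+1}$ from the new curve. This proves (i) for
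$m+1$.

To prove (iii), suppose that a change was made near $y$. By
(\ref{3.7}), $\gamma_m$ meets $\Gamma^-$. At a common point,
$F_n=F-f_n\ge\min_{\gamma_m}F-a_n$. Therefore
\[
\min_{\Gamma^+}F\ge\min_{\gamma_m}F-2a_n-\osc_{B(y,4R)}F_n .
\]
Write $F_n=\sum_{j\ge n}(F_j-F_{j+1})$. As $n$ is admissible, each
term with $j<n+3\lambda_m$ is at most $Cw_n\lambda_m^{1/2}$ in
modulus on $B(y,4R)$. As $y$ is $m$-regular, Lemma~\ref{lm3.2}
bounds the gradient of each remaining term there by $Cb_j2^{-j}$.
Using $n+3\lambda_m\le\nu_m$ and (\ref{3.1}), we get
\[
\osc_{B(y,4R)}F_n\le Cw_n\lambda_m^{3/2}
+Cw_n\sum_{j\ge n+3\lambda_m}2^{n+\lambda_m-j}(N+j)^{1/2}
\le Cw_n\lambda_m^{3/2}.
\]
By (\ref{3.2}), $\lambda_m\le C\ln(N+n)$. Hence both $a_n$ and
$w_n\lambda_m^{3/2}$ are at most
$C(\ln N)^{3/2}(N/(N+n))^{1/2}$, and one more use of (\ref{3.2})
gives (iii).

Finally, $N+\nu_{m+1}\le(1-\theta)(N+\nu_m)$ and $\nu_M\ge0$, so
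\[
\sum_{m<M}\eta_m\le C(\ln N)^{3/2}\sum_{k\ge0}(1-\theta)^{k/2}
\le CN^{1/3}(\ln N)^{3/2}.
\]
The curve $\gamma=\gamma_M$ has all the required properties.
\end{proof}

\begin{lemma}\label{lm3.4}
Let $x$ be a point of the curve $\gamma$ from Lemma~\ref{lm3.3}, and
let $\rho_n=N^22^n$. Then for $0\le n<\mu$
\[
\psi_n\ge-CN^{1/3}(\ln N)^{3/2}\qquad\text{on }B(x,2\rho_n).
\]
\end{lemma}

\begin{proof}
The point $x$ is $M$-regular, so Lemma~\ref{lm3.2} applies for every
$n\ge0$. It gives $|e_n|+|e_\mu|\le CN^{1/3}$ on $B(x,2\rho_n)$. By
(\ref{2.2}) it suffices to prove the stated bound for $F_n$, and by
(\ref{3.5}) we may assume $n\le\nu-2\lambda_0-4$.

Let $m\le M$ be the largest index with $n+\lambda_m+3\le\nu_m$, and
put $R=2^{n+\lambda_m}$. The sequence $\lambda_m$ is nonincreasing
and $\nu_{M+1}<0$. Hence $L_{m+1}/8<R\le L_m/8$ and $R\le R_*/16$.
In particular $n\ge\nu_m-2\beta_m$, so (\ref{3.1}) and (\ref{3.2})
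give
\[
2\rho_n\le4R\le2^n(N+n)^5 .
\]
Take $y\in R\Z^2$ with $\|y-x\|\le R/2$. Since $x$ is $m$-regular,
$\mathcal O(n,R,y)$ holds. By (\ref{3.7}), $\gamma$ meets its
circuit $\Gamma^-$. Thus $F_n\ge\min_\gamma F-a_n$ at some point of
$B(x,4R)$. On the other hand, Lemma~\ref{lm3.2} and (\ref{3.4})
yield
\[
\osc_{B(x,4R)}F_n\le C\sum_{j\ge n}b_j\min\{1,2^{-j}R\}
\le C\lambda_m\max_{j\ge n}b_j\le CN^{1/3}\ln N .
\]
Together with (\ref{3.6}) this proves the lemma.
\end{proof}

\section{Justification of the sealing}

So far the contact problem has played no role. We now show that the
curves just constructed lie in the contact set, and that the contact
set is nevertheless small.

\begin{lemma}\label{lm4.1}
Let $P_0\ge0$ and $\kappa_n>0$. Suppose that for a point $x$ and all
$0\le n<\mu$
\begin{gather}
\psi_n\ge-P_0\qquad\text{on }B(x,2\rho_n),\label{4.1}\\
2^{-n}|d_n(y)|+|\nabla d_n(y)|\le
\kappa_n\bigl(1+|y-x|/\rho_n\bigr)^{1/2},\qquad y\in\R^2.\label{4.2}
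\end{gather}
Then $g(x)=0$ for every load $P>P_0+CN^{-2}\ln N\sum_n\kappa_n$.
\end{lemma}

\begin{proof}
Assume $x=0$. We use the formula
\[
\Lambda v(y)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\R^2}
\frac{v(y)-v(z)}{|y-z|^3}\,dz .
\]
It agrees with the Fourier definition for a continuous periodic
function at the points near which the function is smooth. It also
makes sense for smooth functions of growth $O(|y|^{1/2})$.

Let $\chi$ be a smooth radial nonincreasing function equal to $1$
for $|y|\le1$ and to $0$ for $|y|\ge2$. Put
\[
\chi_n(y)=\chi(y/\rho_n),\qquad
v_n(y)=2^{n+1}\kappa_n\bigl(1+|y|^2/\rho_n^2\bigr)^{1/4},
\]
and define the barrier
\[
v=\sum_{n<\mu}(1-\chi_n)(v_n-d_n).
\]
By (\ref{4.2}), $v\ge0$. Moreover, $v(0)=0$ and $v(y)\to\infty$ as
$|y|\to\infty$. Since $\sum\Lambda d_n=\psi$,
\begin{equation}\label{4.3}
\psi+\Lambda v=\sum_n\chi_n\Lambda d_n
+\sum_n\Lambda\bigl((1-\chi_n)v_n\bigr)+\sum_nr_n,
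\end{equation}
where
\[
r_n(y)=\bigl(\Lambda(\chi_nd_n)-\chi_n\Lambda d_n\bigr)(y)
=\frac1{2\pi}\,\mathrm{p.v.}\!\int
\frac{(\chi_n(y)-\chi_n(z))\,d_n(z)}{|y-z|^3}\,dz .
\]

With $\chi_{-1}=0$, the first sum in (\ref{4.3}) equals
$\sum_n(\chi_n-\chi_{n-1})\psi_n$. The coefficients are nonnegative,
their sum is at most $1$, and the $n$th vanishes outside
$B(0,2\rho_n)$. By (\ref{4.1}), this sum is at least $-P_0$.

The function $(1-\chi(y))(1+|y|^2)^{1/4}$ has bounded second
derivatives and is globally $1/2$-H\"older. Its image under
$\Lambda$ is therefore bounded, and by scaling the $n$th term of the
second sum is at most $C2^n\kappa_n/\rho_n=C\kappa_nN^{-2}$ in
modulus.

It remains to estimate $r_n$. If $|y|>3\rho_n$, only the points
$|z|\le2\rho_n$ contribute, and $|r_n(y)|\le C2^n\kappa_n/\rho_n$.
If $|y|\le3\rho_n$, we split the integral according to the value of
$s=|y-z|$. For $s\le2^n$ the numerator is an odd linear function of
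$z-y$ plus $O(\kappa_ns^2/\rho_n)$. For $2^n<s\le\rho_n$ it is
$O(2^n\kappa_ns/\rho_n)$. For $s>\rho_n$ it is
$O(2^n\kappa_n(s/\rho_n)^{1/2})$. Integration gives
$|r_n|\le C\kappa_nN^{-2}\ln N$ in all cases.

Thus $P+\psi+\Lambda v>0$ everywhere for the loads in question.
Suppose that $g-v$ is positive somewhere. Then it attains a positive
maximum at a point $y$. There $g(y)>0$, so $g$ is smooth near $y$
and $p(y)=0$. Also $\Lambda(g-v)(y)\ge0$. Hence
\[
0=P+\psi(y)+\Lambda g(y)\ge P+\psi(y)+\Lambda v(y)>0,
\]
a contradiction. So $0\le g(0)\le v(0)=0$.
\end{proof}

The next lemma is a one-sided rigorous form of the diffusion
heuristic of \cite{Pe}.

\begin{lemma}\label{lm4.2}
For every $P>0$ we have
$\EE A(P)\le P/\sigma+C(N^{-1}\ln N)^{1/2}$.
\end{lemma}

\begin{proof}
By stationarity, $\EE A(P)=\PP(g(0)=0)$. The operator
$\mathcal M_r=r^{-1}\int_0^re^{-t\Lambda}dt$ preserves positivity.
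Applying it to the inequality $p\ge0$, we obtain
\[
P+\mathcal M_r\psi+r^{-1}\bigl(g-e^{-r\Lambda}g\bigr)\ge0 .
\]
All terms are continuous and $e^{-r\Lambda}g\ge0$. So $g(0)=0$
implies $\mathcal M_r\psi(0)\ge-P$ for all $r>0$.

The multiplier of $\mathcal M_r$ is $(1-e^{-s})/s$ with
$s=2\pi r|q|$. For $r=2^n$ it differs from $\one_{|q|\le q_n}$ by at
most $C\min\{s,s^{-1}\}$. Each frequency band contributes at most
$C$ to the variance of $\psi(0)$, and therefore
\[
\Var\bigl(\mathcal M_{2^n}\psi(0)-\psi_n(0)\bigr)
\le C\sum_j4^{-|j-n|}\le C .
\]
Let $n_1=\min\{\mu,\lceil N^2\rceil\}$. The Gaussian tail bound
gives
\[
\PP(g(0)=0)\le
\PP\Bigl(\min_{0\le n\le n_1}\psi_n(0)\ge-P-C\sqrt{\ln N}\Bigr)
+N^{-1}.
\]
The sequence $\psi_n(0)$ has the law of $X(s_n)$, where $X$ is a
standard Brownian motion and $s_n=\Var\psi_n(0)$. Here
$s_0=\sigma^2$, $0\le s_n-s_{n+1}\le C$, and $s_{n_1}\le C$ by
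(\ref{2.1}). So the points $s_0,\dots,s_{n_1}$ divide $[0,\sigma^2]$
into at most $N^2+2$ intervals of bounded length. With probability
at least $1-N^{-1}$, the oscillation of $X$ on every one of them is
at most $C\sqrt{\ln N}$. By the reflection principle,
\[
\PP(g(0)=0)\le
\PP\Bigl(\min_{[0,\sigma^2]}X\ge-P-C\sqrt{\ln N}\Bigr)+\frac2N
\le\frac{P+C\sqrt{\ln N}}\sigma+\frac2N .
\]
Now use (\ref{2.3}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1.1}]
Put $\zeta_0=2^{N_0}$, and first let $N\ge N_0$. We have
\[
\beta_0\ge N^{-1/3}(N+\nu)\ge\nu^{2/3}\ge(\ln Q)^{2/3}.
\]
By Lemma~\ref{lm3.1}, the site of level $0$ is good with probability
at least $1-\exp(-(\ln Q)^{2/3})$. Assume that it is good. Take any
$x_0$ and the curve $\gamma$ from Lemma~\ref{lm3.3}.

By Lemmas~\ref{lm3.4} and \ref{lm3.2}, every $x\in\gamma$ satisfies
(\ref{4.1}) with $P_0=CN^{1/3}(\ln N)^{3/2}$ and (\ref{4.2}) with
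$\kappa_n=Cb_n$. By (\ref{3.4}), $N^{-2}\ln N\sum\kappa_n\le C$.
Lemma~\ref{lm4.1} then shows that $\gamma\subset\{g=0\}$ whenever
\begin{equation}\label{4.4}
P\ge CN^{1/3}(\ln N)^{3/2}.
\end{equation}
In view of (\ref{2.3}), this covers all $P\ge P_*$ if $C_0$ is large
enough. Since $\gamma$ winds around $x_0$, the component of
$\{g>0\}$ containing $x_0$, if there is one, lies in $B(x_0,4R_*)$.
In the original variables its Euclidean diameter is at most
$12\cdot2^{-\lambda_0}\le12\nu^{-4}\le1/\ln Q$. This is the first
assertion.

On the same event $A_c\le A(P_*)$, and always $A_c\le1$. Since
$Q\ge\zeta/2\ge2^{N-1}$, the probability of the complementary event
is at most $C/N$. By Lemma~\ref{lm4.2},
\[
\EE A_c\le C_0N^{-1/6}(\ln N)^{3/2}+C(N^{-1}\ln N)^{1/2}+CN^{-1},
\]
which gives (\ref{1.3}).

It remains to consider $2\le N<N_0$. Then (\ref{1.3}) is trivial
after enlarging $C_1$. The derivation of (\ref{4.4}) used nothing
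about $N$ except $N\ge N_0$ and (\ref{2.1}). Now
$\zeta\ge2^{N_0}$ and $1-H>1/N_0$, so these conditions hold with
$N_0$ in place of $N$. Hence the first assertion holds for all loads
above an absolute constant. As $\sigma\ge c$, it holds for
$P\ge P_*$ after enlarging $C_0$, and then $C_1$ accordingly.
\end{proof}

\section*{Appendix}

Here we prove (\ref{2.9}). The method is Chatterjee's
superconcentration argument \cite{Ch}. It was applied to percolation
levels on a torus in \cite{MRV}, and we use it scale by scale.

We need two standard facts (see \cite{Ch}, \cite{Ne}). Let $X$ be a
centred Gaussian vector with covariance matrix $K$, let $X'$ be an
independent copy, and $X^s=sX+\sqrt{1-s^2}X'$ for $0\le s\le1$. Then
for a Lipschitz function $G$, differentiable almost surely at $X$,
\[
\Var G(X)=\int_0^1\EE\bigl(K\nabla G(X),\nabla G(X^s)\bigr)\,ds .
\]
Also, by hypercontractivity, for Borel sets $E_1$, $E_2$,
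\[
\PP(X\in E_1,\ X^s\in E_2)\le
\bigl(\PP(X\in E_1)\,\PP(X\in E_2)\bigr)^{1/(1+s)}.
\]

Let $X$ be the vector of values of $\widetilde f$ at the vertices of
the lattice $2^{-l}\Z^2$ in the torus of side $8D$. Define $T_l$ as
in (\ref{2.8}), using lattice paths and the minimum over their
vertices. By uniform continuity, $T_l\to T$ almost surely as
$l\to\infty$. The variable $T_l$ is a Lipschitz function of $X$ and
always equals one of its coordinates. The coordinates are almost
surely distinct, because $K(x)<K(0)$ for $x\ne0$. Hence
$T_l=\widetilde f(V)$ for a unique vertex $V$, and the gradient of
$T_l$ is the coordinate vector of $V$. By translation invariance $V$
is uniformly distributed. If $V^s$ is the corresponding vertex for
$X^s$, then
\[
\Var T_l=\int_0^1\EE K(V-V^s)\,ds,
\]
the difference being taken in the torus.

For $0\le i<n$ divide the torus into $J=4^{n-i+3}$ half-open squares
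of side $2^{i+1}$. If $\|V-V^s\|\le2^{i+1}$, the two vertices lie in
equal or adjacent squares. Therefore
\[
\PP\bigl(\|V-V^s\|\le2^{i+1}\bigr)\le9J\cdot J^{-2/(1+s)}
\le9J^{-(1-s)/2}.
\]
The integral of the right-hand side over $s$ is at most $C/(n-i)$.
By (\ref{2.7}),
\[
\Var T_l\le C\sum_{i=0}^{n-1}\frac{w_i^2}{n-i}
\le C\,\frac{N\ln N}{N+n}.
\]
To see the last inequality, note that for $n\le2N$ the sum is at
most $C\ln N$. For $n>2N$, the terms with $i\le n/2$ give at most
$CN/n$, and the others give at most
$C2^{-n/N}\ln n\le C(N/n)\ln N$. By Fatou's lemma, an independent
copy $T'$ of $T$ satisfies $\EE(T-T')^2\le CN\ln N/(N+n)$.

For every $\varepsilon>0$, a square of side $2D$ is crossed either
horizontally in $\{\widetilde f>-\varepsilon\}$ or vertically in
$\{\widetilde f<\varepsilon\}$, since these open sets cover it. So
the quantity (\ref{2.8}) is nonnegative for at least one of the
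fields $\widetilde f$, $-\widetilde f$. By symmetry,
$\PP(T'\ge0)\ge1/2$. Consequently
\[
\tfrac12\,\PP(T\le-a)\le\PP(T'-T\ge a)\le a^{-2}\,\EE(T-T')^2,
\]
which proves (\ref{2.9}).

\end{document}
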